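\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{paralist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\lk}{\operatorname{lk}}

\title{On the hierarchy of locally constructible spheres:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Benedetti and Ziegler (2011) described the locally constructible (LC) $d$-spheres in terms of collapses, and proved that for $d\ge3$ they lie strictly between the constructible $d$-spheres and all $d$-spheres. We give a short proof of their theorem, carried out in the dual graph. It rests on two observations:
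\begin{compactitem}[--]
\item A constructible sphere is still LC after the star of one face has been retriangulated by a shellable complex.
\item A sequence of such retriangulations leads from a shellable sphere to a non-LC one.
\end{compactitem}
The first non-constructible sphere in the sequence is therefore LC. No obstruction specific to constructibility is needed, and no knotted ball has to be collapsed.
\end{abstract}

\section{Introduction}

Discrete models of quantum gravity sum over the triangulations of a fixed manifold, and for the sum to converge the number of triangulations with $N$ facets should be at most exponential in $N$. For the $3$-sphere such a bound is still unknown; see \cite{DP}. Durhuus and Jonsson \cite{DJ} proved it for the \emph{locally constructible} (LC) spheres, which are folded up from a tree of simplices by gluing neighboring boundary faces. They conjectured that every $3$-sphere arises in this way. Benedetti and Ziegler \cite{BZ} disproved the conjecture as part of the following result.

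\begin{mainthm}[Benedetti--Ziegler; Theorems~\ref{thm:hierarchy} and~\ref{thm:char}]\label{main:1}
Let $d\ge3$. A simplicial $d$-sphere $S$ is LC if and only if $S-\Delta$ collapses onto a $(d-2)$-dimensional complex for some, or equivalently every, facet $\Delta$. Among simplicial $d$-spheres,
\[
\{\text{vertex decomposable}\}\subsetneq\{\text{shellable}\}\subseteq\{\text{constructible}\}\subsetneq\{\text{LC}\}\subsetneq\{\text{all}\}.
\]
\end{mainthm}

\noindent
(Benedetti and Menara \cite{BM} recently showed that the second inclusion is strict too.)

The depth of this theorem lies in the strictness of the last two inclusions, which is established in \cite{BZ} by two separate arguments. A non-LC sphere comes from Furch's knotted ball \cite{Furch}, Goodrick's work on sums of trefoils \cite{Goodrick}, and a criterion of Lickorish \cite{Lick}, extended to higher dimensions by means of dual cells. An LC sphere that is not constructible requires two further theorems. By Hachimori and Ziegler \cite{HZ}, a knotted triangle rules out constructibility; by Lickorish and Martin \cite{LM}, a ball with a knotted spanning edge can nevertheless be collapsible. Later work recast the theory in terms of discrete Morse functions \cite{Ben} and found small examples by computer \cite{BL,BM}. As far as we know, every separation of ``constructible'' from ``LC'' for $3$-spheres has combined a knot obstruction with a collapse of a specially built triangulation.

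Here we do without both. The proof that constructible spheres are LC leaves a free choice at each step, and making that choice with a little care gives more.

\begin{mainthm}[Theorem~\ref{thm:move}]\label{main:2}
If the facets around one face of a constructible $d$-sphere are replaced by a shellable complex, and the result is a $d$-sphere, then the result is LC.
\end{mainthm}

\noindent
Edge subdivisions and contractions are replacements of this kind, and with them one can shrink any knot to a triangle. This produces a sequence of spheres that begins with a shellable one and ends with a non-LC one. Its first non-constructible member is LC by Main Theorem~\ref{main:2}. Thus one construction settles both strict inclusions, in every dimension. The price is that we do not learn which member of the sequence is the example.

The same description of LC spheres shortens the enumeration in \cite[Thm.~4.4]{BZ}, and improves the bound $2^{d^2N}$.

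\begin{mainthm}[Theorem~\ref{thm:count}]
For $d\ge2$, at most $(d+1)^{dN+1}$ combinatorial types of $d$-spheres with $N$ facets are LC.
\end{mainthm}

Main Theorem~\ref{main:2} and its use are, to our knowledge, new. The other steps streamline known ideas, which are credited where they occur. All proofs are complete apart from the textbook facts (F1)--(F3) below. The results of \cite{BZ} on balls are not treated.

\subsection{Definitions and notation}

\subsubsection{Dual graphs}
A \emph{$d$-sphere} is a finite simplicial complex homeomorphic to $S^d$, where $d\ge2$; it need not be PL. Its faces of dimension $d$, $d-1$ and $d-2$ are its \emph{facets}, \emph{ridges} and \emph{hinges}. We write $S-\Delta$ for $S$ without the facet $\Delta$, the proper faces of $\Delta$ being kept. An \emph{elementary collapse} removes a face that is properly contained in only one other face, together with that other face.

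The \emph{dual graph} $\Gamma(C)$ of a pure $d$-dimensional subcomplex $C$ of $S$ has the facets of $C$ as nodes. Its arcs are the ridges that lie in two facets of $C$. A spanning tree is regarded as a set of ridges. For a face $G$, let $\Gamma_G$ be the subgraph of $\Gamma(S)$ formed by the facets and ridges that contain $G$. The following holds in every triangulated sphere \cite[\S63]{Munkres}, \cite[Sect.~11]{Bj}.
\begin{compactitem}
\item[(F1)] Each ridge lies in exactly two facets, and $\Gamma(S)$ and all the graphs $\Gamma_G$ are connected. For $d=3$, vertex links are $2$-spheres.
\end{compactitem}
In particular, for a hinge $F$ the graph $\Gamma_F$ is a cycle, the \emph{wheel} of $F$.

\subsubsection{Decompositions and moves}
Simplices have all three of the following properties. Any other pure $d$-complex is
\begin{compactitem}[--]
\item \emph{vertex decomposable} if the link and the deletion of some vertex are (pure and) vertex decomposable;
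\item \emph{constructible} if it is a union $C_1\cup C_2$ of constructible $d$-complexes whose intersection is a constructible $(d-1)$-complex;
\item \emph{shellable} if it is a union $C_1\cup C_2$ of a shellable $d$-complex and a $d$-simplex whose intersection is a shellable $(d-1)$-complex.
\end{compactitem}
Shellable complexes are constructible by definition. By induction, a constructible complex is \emph{strongly connected}: any two facets are linked by a chain of facets in which neighbors share a face of codimension one. We use the following from \cite{PB,BrM}.
\begin{compactitem}
\item[(F2)] Vertex decomposable complexes, triangulated $2$-discs and $2$-spheres, and boundaries of simplicial polytopes are shellable. Joins of shellable complexes, in particular cones over them, are shellable.
\end{compactitem}

\begin{definition}
Let $S,S'$ be $d$-spheres and $G$ a nonempty face of $S$. We say that $S'$ arises from $S$ by a \emph{move at $G$} if every facet of $S$ not containing $G$ is a facet of $S'$, and the remaining facets of $S'$ generate a shellable complex.
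\end{definition}

\subsubsection{Knots}
Knots are tame, and the \emph{group} of a knot is the fundamental group of its complement. We need one example \cite[Chs.~3 and~7]{BuZ}.
\begin{compactitem}
\item[(F3)] A connected sum of $t$ trefoils has the group $\langle a,b_1,\dots,b_t\mid ab_ia=b_iab_i \text{ for all } i\rangle$.
\end{compactitem}

\subsubsection{Local constructions}
A \emph{tree of $d$-simplices} is built from one $d$-simplex by repeatedly attaching a new one along a boundary ridge. A sphere is \emph{LC} if it can be obtained from such a tree by repeatedly identifying two boundary ridges that, at that moment, have a $(d-2)$-cell in common. The intermediate stages are regular cell complexes, and need not be simplicial complexes.

\section{On the hierarchy of spheres}

The goal of this section is the chain of inclusions in Main Theorem~\ref{main:1}.

\begin{thm}\label{thm:hierarchy}
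For $d$-spheres with $d\ge3$, each of the properties ``vertex decomposable'', ``shellable'', ``constructible'', ``LC'' implies the next. The first and the third implication cannot be reversed, and some $d$-spheres are not LC.
\end{thm}

\begin{proof}
The first two implications were recalled above, and the third is Corollary~\ref{cor:constr}. The three required examples are given by Proposition~\ref{prop:vd}, Corollary~\ref{cor:strict} and Theorem~\ref{thm:sequence}.
\end{proof}

\subsection{A sphere is LC when a tree meets all traps}

\begin{definition}
A \emph{trap} is a nonempty set $Z$ of ridges such that no hinge lies in exactly one member of $Z$.
\end{definition}

A spanning tree $T$ of $\Gamma(S)$ meets every trap if and only if the ridges outside $T$ can be listed as $\sigma_1,\dots,\sigma_r$, with hinges $F_1,\dots,F_r$, so that
\begin{equation}\label{eq:list}
F_i\subset\sigma_i\qquad\text{and}\qquad F_i\not\subset\sigma_j\quad\text{for all } j>i. \tag{$*$}
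\end{equation}
Indeed, if $T$ meets every trap, then the ridges outside $T$ that are not yet listed never form a trap, so the list can always be continued. Conversely, assume \eqref{eq:list}, and let $\sigma_i$ be the first member of a set $Z$ disjoint from $T$. Then $F_i$ lies in exactly one member of $Z$, so $Z$ is not a trap. Note that \eqref{eq:list} forces the $F_i$ to be \emph{distinct}.

The next proof condenses that of \cite[Thm.~2.10]{BZ}. For $d=3$, the observation on wheels is also made by Budd and Lionni \cite[Sect.~4.1.2]{BuL}.

\begin{thm}\label{thm:char}
For a $d$-sphere $S$, these statements are equivalent:
\begin{compactenum}[\rm(1)]
\item $S$ is LC;
\item some spanning tree of $\Gamma(S)$ meets every trap;
\item for every facet $\Delta$, $S-\Delta$ collapses onto a complex of dimension $d-2$;
\item for some facet $\Delta$, $S-\Delta$ collapses onto a complex of dimension at most $d-2$.
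\end{compactenum}
\end{thm}

\begin{proof}
(1)$\Leftrightarrow$(2). For a set $A$ of ridges, let $S_A$ be the disjoint union of the facets of $S$, glued as in $S$ along the ridges in $A$ only. Two copies of a face $G$ coincide in $S_A$ exactly when their facets are joined in $\Gamma_G$ by a path of arcs from $A$. This has two consequences. By (F1), $S_A=S$ when $A$ consists of all ridges. And the two copies of a ridge $\sigma\notin A$ share their copy of a hinge $F\subset\sigma$ exactly when $A$ contains all other arcs of the wheel of $F$.

Every step in a local construction of $S$ joins the two copies of a ridge of $S$, and $S_A$ is a tree of simplices exactly when $A$ is a spanning tree. So a local construction amounts to a sequence $S_T,\ S_{T\cup\{\sigma_1\}},\ \dots,\ S$ in which each $\sigma_i$ is the last unglued arc in the wheel of some hinge $F_i$. This is \eqref{eq:list}.

(2)$\Rightarrow$(3). Root $T$ at $\Delta$. Collapse the other facets in order of their distance from the root, each with the ridge that leads to its parent. The remaining ridges are $\sigma_1,\dots,\sigma_r$, and by \eqref{eq:list} the pairs $(F_i,\sigma_i)$ can be collapsed in this order. No ridge is left, while the hinges of $\sigma_r$ other than $F_r$ survive.

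(3)$\Rightarrow$(4) is clear.

(4)$\Rightarrow$(2). Let $T$ consist of the ridges that are removed together with a facet. When a facet is removed through a ridge, the facet on the other side is $\Delta$ or was removed earlier. Hence $T$ is a spanning tree. Every other ridge is removed together with a hinge, and these pairs, in order of removal, satisfy \eqref{eq:list}.
\end{proof}

\subsection{Moves lead to spheres that are not LC}

The following obstruction is due to Lickorish \cite{Lick} for $d=3$, and to Benedetti and Ziegler \cite[Cor.~2.20]{BZ} in general. We read it off the dual graph.

\begin{prop}\label{prop:rank}
Let $L$ be a $(d-2)$-dimensional subcomplex of an LC $d$-sphere $S$. If $L$ has $m$ hinges, then the fundamental group of $X=|S|\setminus|L|$ is generated by at most $m$ elements.
\end{prop}

\begin{proof}
Draw $\Gamma(S)$ in $X$ through the barycenters of the facets and ridges. The open stars $O_G$ of the faces $G\notin L$ are contractible and cover $X$, and $O_G$ contains $\Gamma_G$. Cut a loop in $X$, based at a node, into paths that each lie in one $O_G$. Slide each cut point straight to the barycenter of a facet containing it; during this motion it stays in every open star that it lay in. As $\Gamma_G$ is connected, each path is now homotopic to a path in $\Gamma_G$. Thus $\pi_1(\Gamma(S))\to\pi_1(X)$ is onto.

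Take $T$, $\sigma_i$ and $F_i$ as in \eqref{eq:list}. Each arc $\sigma_i$, closed up through $T$, gives an element $g_i\in\pi_1(X)$, and these elements generate. If $F_i\notin L$, then the wheel of $F_i$ contracts in $O_{F_i}$. It passes once through $\sigma_i$, and its other arcs belong to $T\cup\{\sigma_1,\dots,\sigma_{i-1}\}$. So $g_i$ is a word in $g_1,\dots,g_{i-1}$. Hence the $g_i$ with $F_i\in L$ suffice. There are at most $m$ of them, because the $F_i$ are distinct.
\end{proof}

For $d=3$ this includes Main Theorem~3 of \cite{BZ}: the group of a knotted triangle in an LC sphere needs at most three generators.

That every knot occurs as a triangle in some $3$-sphere is classical, by the construction of Furch \cite{Furch}. We need to get there by moves, and we do so by contracting edges that satisfy the usual link condition \cite{DEGN}.

\begin{lemma}\label{lem:shrink}
For every knot there is a sequence of moves from the boundary of the $4$-simplex to a $3$-sphere with a three-edge cycle whose complement is homeomorphic to that of the knot.
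\end{lemma}

\begin{proof}
The stellar subdivision of an edge is a move, since the new facets form a cone over a $2$-sphere.

\emph{Step 1: the knot becomes an induced cycle.} Place the $4$-simplex in $\mathbb R^4$, and draw the knot in one facet as a polygon $K$ with at least four corners. Given a hyperplane $H$, subdivide each edge whose ends lie strictly on opposite sides of $H$, at the point where it meets $H$. Every new edge has an end on $H$, so afterwards no simplex crosses $H$. Both closed half-spaces now cut out subcomplexes, and this persists under further subdivision. Each side of $K$ is an intersection of finitely many closed half-spaces, so finitely many hyperplanes turn $K$ into a subcomplex. Finally, subdivide each edge that joins two vertices of $K$ and is not in $K$. Now $K$ is an induced subcomplex.

\emph{Step 2: the cycle loses an edge.} Let $K$ be an induced cycle with at least four edges in a $3$-sphere $S$, and let $x,v,y$ be consecutive vertices of $K$. Then $xy$ is not an edge of $S$. Subdivide in turn all edges $vw$ with $w\ne x,y$, calling the new vertices $w'$ and the result $\tilde S$. The cycle $K$ is still induced, and $\Lambda=\lk(v,\tilde S)$ is $\lk(v,S)$ with each $w$ renamed $w'$. Deleting $x$ from the $2$-sphere $\Lambda$ leaves a disc $E$ that has $y$ as an interior vertex. The cone $U=x*E$ is a shellable $3$-ball with boundary $\Lambda$.

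We claim that $U\cap\tilde S=\Lambda$. Suppose that $\rho$ is a nonempty face of $E$ and $\rho\cup\{x\}\in\tilde S$. Then $y\notin\rho$, so $\rho=\{w_1',\dots,w_k'\}$. The simplex $\rho\cup\{x\}$ lies inside a simplex of $S$, which must have $x,v,w_1,\dots,w_k$ among its vertices. Hence $\{x,w_1,\dots,w_k\}\in\lk(v,S)$, that is, $\rho\cup\{x\}\in\Lambda$, as claimed.

We may therefore replace $v*\Lambda$ by $U$ and obtain a simplicial complex $S'$. Replacing the path $xvy$ by the edge $xy$ gives a cycle $K'$ in $S'$ with one edge fewer. It is induced, because $y$ is the only vertex of $K$ in $E$. Identify $E$ with a round disc centered at $y$, so that $U$ becomes a solid circular cone with axis $xy$. This body is convex, so it is also the cone over its boundary $\Lambda$ from the midpoint of the axis. We get a homeomorphism $v*\Lambda\to U$ that fixes $\Lambda$ and maps $xvy$ onto $xy$. Extended by the identity, it shows that $(|S'|,|K'|)\cong(|S|,|K|)$. In particular $S'$ is a sphere, and it arises from $\tilde S$ by a move at $v$.

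Repeat Step 2 until three edges remain.
\end{proof}

\begin{thm}\label{thm:sequence}
For every $d\ge3$, some sequence of moves leads from a shellable $d$-sphere to a $d$-sphere that is not LC.
\end{thm}

\begin{proof}
Put $m=3(d-2)$, and take a connected sum of $2m$ trefoils. We count its three-colorings, following Fox \cite{Fox}. Any two transpositions $p,q$ of the symmetric group $\mathfrak S_3$, equal or not, satisfy $pqp=qpq$. By (F3), the knot group thus has at least $3^{2m}>6^m$ homomorphisms to $\mathfrak S_3$. So it cannot be generated by $m$ elements.

Let $S_0,\dots,S_n$ be the $3$-spheres that Lemma~\ref{lem:shrink} provides for this knot, and let $K\subset S_n$ be the knotted triangle. Let $Y$ be the boundary of a $(d-3)$-simplex, which has $d-2$ facets; for $d=3$, $Y=\{\emptyset\}$. The joins $S_i*Y$ are $d$-spheres. By (F2), the first is shellable, and each of the others arises from its predecessor by a move. The subcomplex $K*Y$ of $S_n*Y$ has dimension $d-2$ and $m$ hinges. Its complement deformation retracts along the join lines onto $|S_n|\setminus|K|$. By Proposition~\ref{prop:rank}, $S_n*Y$ is not LC.
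\end{proof}

\subsection{Spheres next to a constructible sphere are LC}

Part (b) of the next lemma is the gluing argument of \cite[Lemma~2.23]{BZ}. What we add is that part (a) can be had at the same time.

\begin{lemma}\label{lem:tree}
Let $C$ be a constructible $d$-dimensional subcomplex of a $d$-sphere $S$, and let $G$ be a face of $S$. Then $\Gamma(C)$ has a spanning tree $T$ such that
\begin{compactenum}[\rm(a)]
\item the facets of $C$ that contain $G$, if there are any, span a subtree of $T$;
\item a trap disjoint from $T$ contains no arc of $\Gamma(C)$.
\end{compactenum}
\end{lemma}

\begin{proof}
We use induction on the number of facets, for all $G$ at once. For a simplex there is nothing to prove. Otherwise write $C=C_1\cup C_2$ as in the definition of constructibility, and let $T_1,T_2$ be trees for $(C_1,G)$ and $(C_2,G)$. The arcs between $\Gamma(C_1)$ and $\Gamma(C_2)$ are the $(d-1)$-faces of $D=C_1\cap C_2$. Choose one of them, $\sigma$, \emph{containing $G$ if $G\in D$}; this is possible because $D$ is pure. Put $T=T_1\cup T_2\cup\{\sigma\}$.

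If $G$ lies in both $C_1$ and $C_2$, then $\sigma$ joins the two subtrees at $G$. If not, there is at most one such subtree. This proves (a).

Let $Z$ be a trap disjoint from $T$. It contains no arc of $\Gamma(C_1)$ or $\Gamma(C_2)$, and $\sigma\notin Z$. Since $D$ is strongly connected, (b) follows once we show this: if two $(d-1)$-faces $\tau,\tau'$ of $D$ share a hinge $F$, and $\tau\notin Z$, then $\tau'\notin Z$. By (a) for $(C_i,F)$, the facets of $C_i$ that contain $F$ form a path $P_i$ in the wheel of $F$. The paths $P_1$ and $P_2$ are disjoint, and both $\tau$ and $\tau'$ connect them. So $P_1,\tau,P_2,\tau'$ make up the entire wheel. No arc of this wheel other than $\tau'$ can be in $Z$. As $Z$ is a trap, $\tau'\notin Z$.
\end{proof}

Taking $C=S$ and applying Theorem~\ref{thm:char}, we obtain the third implication of the hierarchy.

\begin{cor}\label{cor:constr}
Constructible spheres are LC.
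\end{cor}

\begin{thm}\label{thm:move}
If $S'$ arises from a constructible $d$-sphere $S$ by one move, then $S'$ is LC.
\end{thm}

\begin{proof}
Let the move be at $G$. Let $R$ be the complex generated by the facets of $S$ that do not contain $G$, and let $U$ be the shellable complex generated by the other facets of $S'$. The ridges of $S$ outside $R$ are the arcs of $\Gamma_G$, and the ridges of $S'$ outside $R$ are the arcs of $\Gamma(U)$. Shrinking $\Gamma_G$ to a node in $\Gamma(S)$, or $\Gamma(U)$ to a node in $\Gamma(S')$, gives the same multigraph $M$, whose arcs are the ridges in $R$.

Lemma~\ref{lem:tree} gives a tree $T$ for $(S,G)$, and a tree $T_U$ for the subcomplex $U$ of $S'$ (with any face). By (a), the set $T_R$ of those ridges of $T$ that lie in $R$ is a spanning tree of $M$. Hence $T_R\cup T_U$ is a spanning tree of $\Gamma(S')$.

Suppose that a trap $Z$ of $S'$ misses this tree. By (b) for $T_U$, all members of $Z$ lie in $R$. Being a trap does not depend on the ambient sphere, so $Z$ is a trap of $S$ as well, and it misses $T$. This contradicts (b) for $T$. By Theorem~\ref{thm:char}, $S'$ is LC.
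\end{proof}

\begin{cor}\label{cor:strict}
For every $d\ge3$, some LC $d$-sphere is not constructible.
\end{cor}

\begin{proof}
The sequence of Theorem~\ref{thm:sequence} starts with a constructible sphere. By Corollary~\ref{cor:constr}, it ends with a non-constructible one. Its first non-constructible member is LC by Theorem~\ref{thm:move}.
\end{proof}

\subsection{Some shellable spheres are not vertex decomposable}

For this last point, \cite{BZ} refers to a polytope of Lockeberg; see \cite{KK}. To keep the proof self-contained, we use instead the polytopes and the pigeonhole argument of De Loera and Klee \cite{DK}.

\begin{prop}\label{prop:vd}
For every $d\ge3$, some shellable $d$-sphere is not vertex decomposable.
\end{prop}

\begin{proof}
Choose $a,b\ge2$ with $a+b=d+1$, and put $n=d+2$. Each vertex of the $(d+1)$-polytope $\{x\in[0,1]^n:\sum x_i=a+\frac12\}$ has $a$ coordinates $1$, $b$ coordinates $0$, and one coordinate $\frac12$. So this polytope is simple, and the boundary of its polar is a shellable $d$-sphere $Q$. The vertices of $Q$ are $u_1,\dots,u_n,v_1,\dots,v_n$. Its facets are the sets
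\[
[A,B]=\{u_i:i\in A\}\cup\{v_i:i\in B\}\qquad\text{with } A\cap B=\emptyset,\ |A|=a,\ |B|=b.
\]
If $Q$ were vertex decomposable, we could delete vertices one by one, keeping the complex pure, until a simplex is left. Stop as soon as two vertices with the same letter are gone; this takes at most three deletions, too few to reach a simplex. By symmetry, we have deleted $u_1$, $u_2$ and at most one further vertex $v_j$.

Split $\{3,\dots,n\}$ into sets $A,B$ with $|A|=a-1\ge1$, $|B|=b$ and $j\notin B$. The ridge $[A,B]$ survives, but its two facets contain $u_1$ and $u_2$, respectively, and are gone. Yet some facet $[A',B']$ survives: choose $A'\subset\{3,\dots,n\}$ of size $a$, and then $B'$ among the $b+1$ other indices, avoiding $j$. So the complex is not pure, a contradiction.
\end{proof}

\section{An upper bound on the number of LC spheres}

As in \cite{DJ,BZ}, we encode a sphere by a tree of simplices with gluing instructions. Because the hinges in \eqref{eq:list} are distinct, one letter per ridge of the tree is enough.

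\begin{thm}\label{thm:count}
For $d\ge2$, there are at most $(d+1)^{dN+1}$ combinatorial types of LC $d$-spheres with $N$ facets.
\end{thm}

\begin{proof}
Given $S$, fix $T$, $\sigma_i$ and $F_i$ as in \eqref{eq:list}. Build $S_T$ from one facet, numbering the vertices as they appear. Keep a queue of ridges, at first the $d+1$ ridges of that facet in lexicographic order, and process it as follows. If the next ridge is in $T$, write $0$, attach the adjacent facet, and append its $d$ other ridges in lexicographic order. If it is a copy of $\sigma_i$, write the position, between $1$ and $d$, of its vertex outside $F_i$. The outcome is a word of length $dN+1$ in $d+1$ letters. It determines $S_T$, with one marked hinge in each boundary ridge.

To recover $S$, repeat the following step: if two boundary ridges have the same cell as their marked hinge, identify them by the map that fixes this cell. Since the $F_i$ are distinct, the two ridges are the copies of one $\sigma_i$, so every stage is of the form $S_A$. If $\sigma_i$ is the first listed ridge outside $A$, then by \eqref{eq:list} its two copies share their marked hinge. Hence the process stops only at $S$.
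\end{proof}

For $d=3$ the bound is $4\cdot64^N$, compared with $216^N$ in \cite{BZ}.

\end{document}
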